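\documentclass[preprint,3p]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\setlist[enumerate]{font=\upshape}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Rp}{\mathbb R_+}
\newcommand{\Luk}{\text{\upshape\L}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{A Pontryagin--van Kampen theorem for MV-algebras and pseudo-hoops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of all locally compact Hausdorff MV-algebras.
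They are the products of a cube, the unit interval of an abelian Lie
$\ell$-group, and a restricted product of discrete MV-algebras with respect
to finite chains.
This is deduced from a structure theorem for locally compact pseudo-hoops,
a class that includes pseudo MV-algebras, BL-algebras, Heyting algebras and
the positive cones of arbitrary $\ell$-groups.
Every such algebra has an open subalgebra isomorphic to $\Rp^n\times K$,
where $K$ is a compact poset product of finite \L ukasiewicz chains and
unit intervals.
In particular, it is commutative near its neutral element.
We also classify the compact and the connected algebras up to isomorphism,
and solve the analogue of Hilbert's fifth problem for this class.
No local convexity or countability hypothesis is needed.
\end{abstract}

\begin{keyword}
Topological MV-algebra \sep Pseudo-hoop \sep Topological lattice-ordered group
\sep Locally compact algebra \sep Poset product \sep Hilbert's fifth problem
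\MSC[2020] 06D35 \sep 06F05 \sep 06F30 \sep 06D20 \sep 22A30
\end{keyword}

\end{frontmatter}

\tableofcontents

\section{Introduction}
\label{sec-introduction}

\emph{MV-algebras} are the algebras of \L ukasiewicz logic \cite{Chang,CDM}.
The basic examples are $[0,1]$, with $x\oplus y=\min\{x+y,1\}$ and
$\neg x=1-x$, and its finite subalgebras
\[
 \Luk_n=\Bigl\{0,\frac1n,\ldots,\frac{n-1}n,1\Bigr\}\qquad(n\geq1).
\]
By Mundici's theorem \cite{Mundici}, MV-algebras are the same thing as unit
intervals $\Gamma(G,u)=[0,u]$ of abelian lattice-ordered groups
(\emph{$\ell$-groups}) with a strong unit.
Meng, Shen and Zhang \cite{MSZ} have recently extended this to the
\emph{topological MV-algebras} of Hoo \cite{Hoo}: each of them is the unit
interval of a topological $\ell$-group.
This representation is also proved by Jia, Zhao and Yang \cite{JZY}.

Once the representation is known, the next task is to find out which
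topological MV-algebras exist.
For groups, the locally compact case of this task has a classical solution.
The Pontryagin--van Kampen theorem gives every locally compact abelian group
an open subgroup $\mathbb R^n\times K$ with $K$ compact \cite{HR}.
The Gleason--Yamabe solution of Hilbert's fifth problem recognizes Lie groups
by the absence of small subgroups \cite{Tao}.
These theorems cannot simply be carried along the Mundici correspondence,
because the correspondence does not preserve local compactness.
For instance, $[0,1]^{\mathbb N}$ is not the unit interval of any locally
compact $\ell$-group (Corollary~\ref{cor-MV}).

Earlier structure theorems for algebras of logic assume compactness,
connectedness or finiteness, and treat one variety at a time.
Compact Boolean algebras are power sets \cite{Strauss}.
Weber \cite{Weber} described the compact MV-algebras, and also the connected
locally compact MV-algebras and $\ell$-groups; see \cite{Nganou} for the
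zero-dimensional compact case.
Bezhanishvili and Harding \cite{BH} proved that compact Heyting algebras are
profinite, so that the description in \cite{BB} applies to them.
Menu and Pavelka \cite{MP} characterized the \L ukasiewicz structure on
$[0,1]$ by the continuity of conjunction and implication.
Jipsen and Montagna \cite{JM06,JM09} proved that finite divisible residuated
lattices are commutative, and decomposed them into chains along a poset.
To our knowledge, the general locally compact case has not been described for
MV-algebras, BL-algebras or Heyting algebras.

All these algebras are \emph{pseudo-hoops} \cite{Bosbach,GLP}: ordered
monoids, possibly noncommutative, in which differences exist and the order is
given by divisibility.
So are pseudo MV-algebras \cite{Dvurecenskij} and the positive cones of
$\ell$-groups.
We therefore ask for the structure of an arbitrary locally compact
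pseudo-hoop.
All topologies in this paper are Hausdorff.

The answer is as follows.
\begin{itemize}
\item Every locally compact pseudo-hoop has an open subalgebra topologically
isomorphic to
\[
 \Rp^n\times K(P,L).
\]
Here $K(P,L)$ is an explicit compact commutative algebra, built from chains
$\Luk_m$ and copies of $[0,1]$ placed at the points of a poset $P$
(Theorem~\ref{thm-structure}).
\item The compact pseudo-hoops are exactly the algebras $K(P,L)$, and the
labelled poset $(P,L)$ is a complete invariant (Theorem~\ref{thm-compact}).
The connected locally compact ones are exactly the algebras
$\Rp^n\times[0,1]^I$ (Corollary~\ref{cor-connected}).
\item The locally compact MV-algebras are exactly the products
\[
 [0,1]^I\times M\times{\prod_{j\in S}}'(D_j,\Luk_{n_j}),
\]
where $M$ has an open ideal $\Rp^n$ and the last factor is a restricted
product of discrete MV-algebras (Theorem~\ref{thm-MV}).
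\end{itemize}
For general pseudo-hoops the result is local, as it is for groups.
For MV-algebras it is global.
The discrete algebras $D_j$ can be arbitrary, so they cannot be analysed
further by topological means.

Section~\ref{sec-hoops} collects the algebraic and topological tools and
introduces the models $K(P,L)$.
Idempotents play the part that compact subgroups play in a locally compact
group.
Each idempotent $e$ determines a quotient $A_e$, and this quotient has a
continuous additive section.

Section~\ref{sec-Lie} proves the two facts that replace the Gleason--Yamabe
theory.
\begin{itemize}
\item Every neighbourhood of $0$ contains an idempotent $e$ such that $A_e$
has no small idempotents (Proposition~\ref{prop-open}).
\item An algebra with no small idempotents has an open ideal
$\Rp^a\times[0,1]^b$ (Theorem~\ref{thm-Lie}).
\end{itemize}
The second is the key step.
Compactness bounds the size of an orthogonal family near $0$.
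Families of the largest persistent size generate one-parameter semigroups,
and we show that these serve as coordinate axes.

Section~\ref{sec-structure} lifts this description from the quotients to the
algebra itself.
One difficulty is that neighbourhoods of $0$ need not contain the elements
lying below them.
This already happens for Boolean algebras, and it is the reason why restricted
products appear in Section~\ref{sec-MV}, where MV-algebras are classified.
Section~\ref{sec-hypotheses} shows that the hypotheses cannot be dropped, and
Section~\ref{sec-summary} summarizes the results.
The only substantial theorem about topological groups that we use is that the
continuous characters of a locally compact abelian group separate its points.

\section{Pseudo-hoops and the compact models
\texorpdfstring{$K(P,L)$}{K(P,L)}}
\label{sec-hoops}

We write pseudo-hoops additively, as is usual for MV-algebras.
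This is the order dual of the multiplicative notation in \cite{GLP}.
The facts in this section are elementary, and most are familiar in the
commutative or lattice-ordered case \cite{Bosbach,BF,JM06}.
We prove them because we assume neither commutativity nor the existence of
meets.

\subsection{Differences, ideals and idempotents}

\begin{defn}
A \emph{pseudo-hoop} is a monoid $(A,\oplus,0)$ with a partial order having
least element $0$, and with two operations $\ominus$ and $\ominus'$, such that
\begin{equation}
\label{eq-res}
 x\leq z\oplus y\iff x\ominus y\leq z,
 \qquad
 x\leq y\oplus z\iff x\ominus'y\leq z,
\end{equation}
and such that any two elements have a join, given by the
\emph{divisibility law}
\begin{equation}
\label{eq-div}
 x\vee y=(x\ominus y)\oplus y=y\oplus(x\ominus'y).
\end{equation}
A commutative pseudo-hoop is a \emph{hoop}; in that case $\ominus=\ominus'$.
\end{defn}

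Subalgebras and homomorphisms refer to the operations $\oplus$, $\ominus$,
$\ominus'$ and $0$.
By \eqref{eq-res}, an isomorphism of ordered monoids between pseudo-hoops
preserves both differences.

\begin{exmp}
An MV-algebra is a hoop with $x\ominus y=\neg(\neg x\oplus y)$.
The positive cone of an $\ell$-group, written additively but not assumed
abelian, is a pseudo-hoop with
\[
 x\ominus y=(x-y)\vee0,\qquad x\ominus'y=(-y+x)\vee0.
\]
In particular, $\Rp=[0,\infty)$ is a hoop.
Heyting algebras and BL-algebras become hoops when their order is reversed,
conjunction is read as $\oplus$, and $y\to x$ is read as $x\ominus y$.
\end{exmp}

The following consequences of \eqref{eq-res} are used without comment.
Addition is monotone, so $x,y\leq x\oplus y$.
The difference $x\ominus y$ increases with $x$, decreases with $y$, is at most
$x$, and vanishes exactly when $x\leq y$.
Moreover,
\begin{equation}
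\label{eq-curry}
 (x\ominus y)\ominus z=x\ominus(z\oplus y).
\end{equation}
We write $kx$ for the sum of $k$ copies of $x$.

As a substitute for the meet, put
\[
 \mu(x,y)=x\ominus'(x\ominus y).
\]
Then $\mu(x,0)=0$, and $\mu(x,y)=x$ if $x\leq y$.
Since $x\ominus y\leq x\leq(x\ominus y)\oplus y$, the axioms give
\begin{equation}
\label{eq-split}
 x=(x\ominus y)\oplus\mu(x,y),
 \qquad \mu(x,y)\leq x,\qquad \mu(x,y)\leq y.
\end{equation}
By induction, \eqref{eq-split} yields \emph{Riesz decomposition}: if
$x\leq y_1\oplus\cdots\oplus y_k$, then $x=x_1\oplus\cdots\oplus x_k$ with
$x_i\leq y_i$ for all $i$.

\begin{lem}[Absorption]
\label{lem-absorb}
The following hold in every pseudo-hoop.
\begin{enumerate}[label=(\alph*),ref=(\alph*)]
\item\label{absorb-a}
If $x\ominus y=x$, $z\leq y$, and $z\leq kx$ for some $k$, then
$x\oplus z=x$. In particular, $z\leq x$.
\item\label{absorb-b}
If $x\ominus y=x$ and $x'\ominus y=x'$, then
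$(x\oplus x')\ominus y=x\oplus x'$.
\item\label{absorb-c}
$(x\ominus y)\ominus(y\ominus x)=x\ominus y$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{absorb-a}
Write $z=z_1\oplus\cdots\oplus z_k$ with $z_i\leq x$.
As $z_i\leq y$, we have $x\ominus z_i=x$.
Hence $x=(x\ominus z_i)\oplus z_i=x\oplus z_i$ for every $i$, and
$x\oplus z=x$.

\ref{absorb-b}
Put $v=(x\oplus x')\ominus y$.
Then $v\geq x\ominus y=x$, and likewise $v\geq x'$.
Write $\mu(x\oplus x',y)=m\oplus m'$ with $m\leq x$ and $m'\leq x'$.
Both $m$ and $m'$ are below $y$, so $x\oplus m=x$ and $x'\oplus m'=x'$ by
\ref{absorb-a}.
Since $v=(v\ominus x)\oplus x$, we get $v\oplus m=v$, and similarly
$v\oplus m'=v$.
Now \eqref{eq-split} gives $x\oplus x'=v\oplus m\oplus m'=v$.

\ref{absorb-c}
Put $a=x\ominus y$, $m=\mu(x,y)$ and $c=y\ominus m$.
Then $y=c\oplus m$.
Also $x\ominus m\leq a$ by \eqref{eq-split}, and $y\ominus x\leq c$ because
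$m\leq x$.
Therefore
\[
 a=x\ominus(c\oplus m)=(x\ominus m)\ominus c
 \leq a\ominus c\leq a\ominus(y\ominus x)\leq a.\qedhere
\]
\end{proof}

Call $x$ and $y$ \emph{orthogonal}, and write $x\perp y$, if $x\ominus y=x$
and $y\ominus x=y$.
Only $0$ is orthogonal to itself.
Lemma~\ref{lem-absorb} and \eqref{eq-curry} give
\begin{equation}
\label{eq-perp}
 (x\ominus y)\perp(y\ominus x),
 \qquad
 x\perp y\implies kx\perp ly\quad(k,l\geq0).
\end{equation}

An \emph{ideal} is a downward-closed submonoid; no normality is required.
Every ideal is a subalgebra.

\begin{lem}
\label{lem-sum}
Let $I_1,\ldots,I_n$ be ideals with $I_i\cap I_j=\{0\}$ for $i\neq j$.
Then elements of different $I_i$ are orthogonal and commute.
The map
\[
 (x_1,\ldots,x_n)\longmapsto x_1\oplus\cdots\oplus x_n=x_1\vee\cdots\vee x_n
\]
is an isomorphism from $I_1\times\cdots\times I_n$ onto an ideal.
\end{lem}

\begin{proof}
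Let $n=2$, $x\in I_1$ and $y\in I_2$.
Then $\mu(x,y)=\mu(y,x)=0$, so $x\perp y$ by \eqref{eq-split}.
Now \eqref{eq-div} gives $x\oplus y=x\vee y=y\oplus x$.
Thus the sum map is a monotone monoid homomorphism, and its image is
downward closed by Riesz decomposition.

Suppose that $x\oplus y\leq x'\oplus y'$ with $x'\in I_1$ and $y'\in I_2$.
Write $x=x_1\oplus x_2$ with $x_1\leq x'$ and $x_2\leq y'$.
Then $x_2\in I_1\cap I_2$, so $x=x_1\leq x'$.
Similarly $y\leq y'$, so the map is an order embedding.

The general case follows by induction.
Indeed, $I_1\oplus\cdots\oplus I_{n-1}$ meets $I_n$ trivially, since every
summand lies below the sum.
\end{proof}

Let $E(A)$ be the set of \emph{idempotents} of $A$, that is, of elements $e$
with $e\oplus e=e$.
For each idempotent $e$, the set $\dn e$ of elements below $e$ is an ideal.

\begin{lem}
\label{lem-idem}
Let $e\in E(A)$.
\begin{enumerate}[label=(\alph*),ref=(\alph*)]
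\item\label{idem-a}
For all $x$, one has $e\oplus x=e\vee x=x\oplus e$ and
$x\ominus e=x\ominus'e$.
\item\label{idem-b}
The set $A_e=\{x:x\geq e\}$ is a pseudo-hoop with addition $\oplus$, zero
$e$, and differences $(x\ominus y)\oplus e$ and $(x\ominus'y)\oplus e$.
The map $h_e(x)=x\oplus e$ is a homomorphism of $A$ onto $A_e$.
\item\label{idem-c}
The map $s_e\colon A_e\longrightarrow A$, $s_e(y)=y\ominus e$, is a monotone
monoid homomorphism with $h_es_e(y)=y$ and $s_eh_e(x)=x\ominus e$.
\item\label{idem-d}
$E(A)$ is a subalgebra of $A$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{idem-a}
From $e\vee x=e\oplus(x\ominus'e)$ we obtain $e\oplus(e\vee x)=e\vee x$.
Hence $e\oplus x\leq e\vee x\leq e\oplus x$.
The other side is symmetric, and the two differences then agree by
\eqref{eq-res}.

\ref{idem-b}
By \ref{idem-a}, the map $h_e$ preserves sums and joins.
For $z\geq e$ and arbitrary $x,y$,
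\[
 h_e(x)\leq z\oplus h_e(y)\iff x\leq z\oplus y\iff h_e(x\ominus y)\leq z,
\]
and symmetrically for $\ominus'$.
This gives \eqref{eq-res} in $A_e$ and shows that $h_e$ preserves
differences.
Applying $h_e$ to \eqref{eq-div} gives divisibility in $A_e$.

\ref{idem-c}
The first identity is \eqref{eq-div}.
The second holds because $x\vee e\leq z\vee e$ is equivalent to
$x\leq z\vee e$.
By \eqref{eq-curry}, every value $w$ of $s_e$ satisfies $w\ominus e=w$.
For $w=s_e(y)$ and $w'=s_e(y')$, Lemma~\ref{lem-absorb}\ref{absorb-b} gives
\[
 w\oplus w'=(w\oplus w')\ominus e=s_eh_e(w\oplus w')=s_e(y\oplus y').
\]

\ref{idem-d}
Sums of idempotents are idempotent by \ref{idem-a}.
Let $f\in E(A)$ and $w=e\ominus f$, so that $w\ominus f=w$.
Since $2w\leq e\leq w\oplus f$, the element $t=2w\ominus'w$ lies below $f$,
and it also lies below $w$.
By \eqref{eq-div} and Lemma~\ref{lem-absorb}\ref{absorb-a},
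$2w=w\oplus t=w$.
\end{proof}

\subsection{Topological pseudo-hoops}

A \emph{topological pseudo-hoop} is a pseudo-hoop with a Hausdorff topology
for which $\oplus$, $\ominus$ and $\ominus'$ are jointly continuous.
For an MV-algebra this is equivalent to continuity of $\oplus$ and $\neg$.
Isomorphisms of topological algebras are understood to be homeomorphisms.
If $A$ is locally compact, then so are its closed subspaces $E(A)$ and $A_e$.
The maps $h_e$ and $s_e$ are continuous.

The formula used in part~\ref{top-b} below is adapted from the terms that
Johnstone \cite{Johnstone} found for Heyting semilattices.

\begin{lem}
\label{lem-top}
Let $A$ be a topological pseudo-hoop.
\begin{enumerate}[label=(\alph*),ref=(\alph*)]
\item\label{top-a}
The order is closed, and every monotone net contained in a compact set
converges.
If the multiples of $x$ lie in a compact set, they converge to the least
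idempotent $x^\infty$ above $x$.
\item\label{top-b}
A subalgebra that is a neighbourhood of $0$ is open and closed.
A homomorphism of topological pseudo-hoops that is continuous at $0$ is
continuous.
\item\label{top-c}
If $U$ is compact and $W$ is an open neighbourhood of $0$, then there is a
neighbourhood $V$ of $0$ such that $U\cap\dn v\subseteq W$ for all $v\in V$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{top-a}
The order is defined by the equation $x\ominus y=0$, so it is closed.
Hence any cluster point of an increasing net is its supremum.
In a compact set the net therefore converges, and decreasing nets are treated
in the same way.
The sequences $(kx)$ and $(2kx)$ have the same limit, so this limit is
idempotent.
It lies below every idempotent above $x$.

\ref{top-b}
Put $\alpha=x\ominus y$ and $\beta=y\ominus\mu(x,y)$.
Both are continuous functions of $(x,y)$ that vanish when $x=y$.
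Since $\mu(x,y)\leq y$,
\begin{equation}
\label{eq-proto}
 y=\beta\oplus(x\ominus'\alpha).
\end{equation}
Thus a subalgebra containing $x$, $\alpha$ and $\beta$ contains $y$.
Fixing $x$ shows that the subalgebra is open, and fixing $y$ shows that it is
closed.
If a homomorphism $f$ is continuous at $0$, then
$f(y)=f(\beta)\oplus(f(x)\ominus'f(\alpha))$ tends to $f(x)$ as $y\to x$.

\ref{top-c}
Otherwise there are nets $x_\lambda\leq v_\lambda$ with
$x_\lambda\in U\setminus W$ and $v_\lambda\to0$.
A cluster point of $(x_\lambda)$ would lie in $U\setminus W$ and below $0$.
\end{proof}

We now describe the compact models.
They are the poset products of Jipsen and Montagna \cite{JM09}, restricted so
that the differences become continuous.

\begin{defn}
A \emph{labelled poset} $(P,L)$ consists of a poset $P$ and a label $L_p$ for
each $p\in P$, such that:
\begin{itemize}
\item each set $\up p=\{q\in P:q\geq p\}$ is finite;
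\item each $L_p$ is either some $\Luk_n$ or $[0,1]$;
\item $L_p=[0,1]$ only if $p$ is minimal.
\end{itemize}
Its \emph{poset product} is
\[
 K(P,L)=\Bigl\{x\in\prod_{p\in P}L_p:
 x(p)>0\text{ and }q<p\text{ imply }x(q)=1\Bigr\},
\]
with the pointwise order, pointwise $\oplus$, and the product topology.
\end{defn}

\begin{prop}
\label{prop-model}
$K(P,L)$ is a compact topological hoop, with
\begin{equation}
\label{eq-model}
 (x\ominus y)(q)=
 \begin{cases}
  1,&\text{if }x(p)>y(p)\text{ for some }p>q,\\
  \max\{x(q)-y(q),0\},&\text{otherwise}.
 \end{cases}
\end{equation}
\end{prop}

\begin{proof}
The set $K(P,L)$ is closed in the product and is stable under pointwise sums
and maxima.
Formula \eqref{eq-model} defines its least member above the function
$\max\{x-y,0\}$, which proves \eqref{eq-res}.
In the first case of \eqref{eq-model} we have $x(q)=1$.
Hence $(x\ominus y)\oplus y=\max\{x,y\}$ in both cases.
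The case distinction at $q$ depends on finitely many coordinates $p>q$.
These are not minimal, so their labels are finite, and $\ominus$ is
continuous.
\end{proof}

\section{Small idempotents and the Lie quotients
\texorpdfstring{$A_e$}{A\_e}}
\label{sec-Lie}

We say that a topological pseudo-hoop $A$ has \emph{no small idempotents} if
$0$ is isolated in $E(A)$.
We first show that a locally compact pseudo-hoop has many quotients with this
property, and then determine the local structure of these quotients.

\subsection{Open idempotents}

An idempotent $e$ is called \emph{open} if $E(A)\cap\dn e$ is a neighbourhood
of $0$ in $E(A)$.
An idempotent above an open idempotent is again open.
The passage to Boolean algebras in the next proof follows the treatment of
compact Heyting algebras in \cite{BH}.

\begin{prop}
\label{prop-open}
Let $A$ be a locally compact pseudo-hoop.
Every neighbourhood of $0$ contains an open idempotent.
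If $e$ is open, then $E(A)\cap A_e$ is discrete; in particular, $A_e$ has no
small idempotents.
\end{prop}

\begin{proof}
Write $E=E(A)$, and fix a nonzero $f\in E$.
For $x\in E\cap\dn f$, the element $x^*=f\ominus x$ is the least
$y\in E\cap\dn f$ with $x\vee y=f$.
The Glivenko--Frink theorem \cite{Frink} says that the pseudocomplements in a
pseudocomplemented semilattice form a Boolean algebra.
In its order-dual form, it shows that
\[
 B=\{x^*:x\in E\cap\dn f\}=\{x\in E\cap\dn f:x^{**}=x\}
\]
is a Boolean algebra with join $\vee$ and complement ${}^*$.

The set $B$ is closed in $A$, and its Boolean operations are continuous.
Under symmetric difference it is thus a locally compact abelian group of
exponent $2$.
Its continuous characters separate points \cite[(22.17)]{HR} and take values
in $\{-1,1\}$, so $B$ is totally disconnected.
The continuous map
\[
 E\longrightarrow B,\qquad x\longmapsto f\ominus(f\ominus x),
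\]
fixes $0$ and $f$.
Hence $f$ is not in the connected component of $0$ in $E$.

This component is therefore $\{0\}$.
Since $E$ is locally compact and Hausdorff, $0$ has a base of compact open
neighbourhoods $Q$ in $E$.
For such a $Q$, compactness gives a neighbourhood $V$ of $0$ in $E$ with
$Q\oplus V\subseteq Q$.
The finite sums of elements of $V$ form a directed subset of $Q$.
By Lemma~\ref{lem-top}\ref{top-a}, they converge to some $e\in Q$ with
$V\subseteq\dn e$.
This idempotent is open.

Finally, let $e$ be any open idempotent and let $f\in E\cap A_e$.
If $f'\in E\cap A_e$ is close enough to $f$, then the idempotents
$f\ominus f'$ and $f'\ominus f$ lie below $e$.
Thus $f\leq e\oplus f'=f'$, and likewise $f'\leq f$.
\end{proof}

\subsection{Algebras with no small idempotents}

In Step~2 below, one-parameter semigroups are obtained from escape times, as
in the work of Gleason and Yamabe on groups; see \cite{Tao}.
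The remaining steps use orthogonality where the theory of groups uses metric
estimates.

\begin{thm}
\label{thm-Lie}
A locally compact pseudo-hoop with no small idempotents has an open ideal
isomorphic to $\Rp^a\times[0,1]^b$ for some integers $a,b\geq0$.
\end{thm}

\begin{proof}
Choose a compact neighbourhood $U$ of $0$ containing no nonzero idempotent.
Choose an open neighbourhood $W_0$ of $0$ with $W_0\oplus W_0\subseteq U$, and
put $Z=U\setminus W_0$.
Let $x\in W_0\setminus\{0\}$.
Some multiple of $x$ lies outside $W_0$, for otherwise $x^\infty$ would be a
nonzero idempotent in $U$.
Let $k(x)$ be the least $k$ with $kx\notin W_0$.
Then
\begin{equation}
\label{eq-escape}
 k(x)x\in Z,\qquad jx\in U\quad(0\leq j\leq k(x)).
\end{equation}

\textbf{Step 1.} We bound the size of orthogonal families near $0$.

The relation $\perp$ is closed, and no point of $Z$ is orthogonal to itself.
So the compact set $Z$ is covered by finitely many open sets, say $r$ of them,
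none of which contains an orthogonal pair.
If $x_1,\ldots,x_m\in W_0\setminus\{0\}$ are pairwise orthogonal, then so are
the points $k(x_i)x_i\in Z$, by \eqref{eq-perp}.
Hence $m\leq r$.

Let $n$ be the largest integer such that every neighbourhood of $0$ contains
$n$ pairwise orthogonal nonzero elements.
Fix a neighbourhood $W$ of $0$ for which
\begin{equation}
\label{eq-rank}
 W\text{ does not contain }n+1\text{ pairwise orthogonal nonzero elements}.
\end{equation}
If $n=0$, then $W=\{0\}$ is the required ideal.
We assume from now on that $n\geq1$.

\textbf{Step 2.} We construct $n$ independent one-parameter semigroups.

Choose nets $(x_{i,\lambda})_\lambda$ in $W_0\setminus\{0\}$, for
$1\leq i\leq n$, that converge to $0$ and are pairwise orthogonal for each
$\lambda$.
Take limits along an ultrafilter containing the tails of the index set, and
put
\[
 \gamma_i(t)=\lim_\lambda\,\lfloor t\,k(x_{i,\lambda})\rfloor\,x_{i,\lambda}
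 \qquad(t\geq0).
\]
For $t\leq1$, the limit exists in $U$ by \eqref{eq-escape}.
The integer $\lfloor(s+t)k\rfloor-\lfloor sk\rfloor-\lfloor tk\rfloor$ is
always $0$ or $1$, and $x_{i,\lambda}\to0$.
Hence the limit exists for all $t$, and
\[
 \gamma_i(s+t)=\gamma_i(s)\oplus\gamma_i(t).
\]
In particular, $\gamma_i$ is monotone.
Since $\gamma_i(1)\in Z$, we have $\gamma_i(t)\neq0$ for all $t>0$.

As $t$ decreases to $0$, the elements $\gamma_i(t)$ converge to an idempotent
in $U$, hence to $0$.
Thus $\gamma_i$ is right continuous.
For $0<t\leq1$, the elements $\gamma_i(t-h)$ increase inside $U$ as $h$
decreases to $0$.
They have a limit, which is $\gamma_i(t)$ because
$\gamma_i(t-h)\oplus\gamma_i(h)=\gamma_i(t)$.
So $\gamma_i$ is continuous on $[0,1]$.
The identity $\gamma_i(t)=m\gamma_i(t/m)$ gives continuity on all of $\Rp$.

Let $I_i$ be the ideal of elements lying below some $\gamma_i(t)$.
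For $i\neq j$, passing to the limit in \eqref{eq-perp} gives
$\gamma_i(s)\perp\gamma_j(t)$ for all $s,t$.
Suppose that $z\leq\gamma_i(s)$ and $z\leq\gamma_j(t)$.
Lemma~\ref{lem-absorb}\ref{absorb-a}, with $x=\gamma_i(s/k)$ and
$y=\gamma_j(t)$, gives $z\leq\gamma_i(s/k)$ for every $k\geq1$.
Hence $z=0$.
Thus Lemma~\ref{lem-sum} applies to $I_1,\ldots,I_n$, and
\[
 \gamma\colon\Rp^n\longrightarrow A,\qquad
 \gamma(t_1,\ldots,t_n)=\gamma_1(t_1)\oplus\cdots\oplus\gamma_n(t_n),
\]
is a continuous monoid homomorphism.
Denote its image by $J$.

\textbf{Step 3.} We show that $J$ is a neighbourhood of $0$.

For $y\in A$, $\varepsilon>0$, $\mathbf t\in[0,\varepsilon]^n$ and
$h\in[0,\varepsilon]$, consider the elements
\begin{equation}
\label{eq-terms}
 z=y\ominus\gamma(\mathbf t),\qquad
 g_i=\gamma_i(\varepsilon),\qquad
 m\ominus\gamma_i(h),\qquad
 \gamma_i(h)\ominus m,
\end{equation}
where $1\leq i\leq n$ and $m$ is either $\mu(z,g_i)$ or $\mu(g_i,z)$.
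They are values of finitely many terms, and each term vanishes when all its
arguments are $0$.
By continuity, we can fix $\varepsilon>0$ and a neighbourhood $V$ of $0$ such
that all the elements \eqref{eq-terms} lie in $W$ whenever $y\in V$.
As the order is closed and $g_i\neq0$, we may shrink $V$ so that
$g_i\nleq y$ for all $y\in V$ and all $i$.

Let $y\in V$, and put
\[
 t_i=\max\{t\geq0:\gamma_i(t)\leq y\}<\varepsilon,
 \qquad \mathbf t=(t_1,\ldots,t_n).
\]
By Lemma~\ref{lem-sum}, $\gamma(\mathbf t)$ is the join of the elements
$\gamma_i(t_i)$, so it lies below $y$.
Therefore $y=z\oplus\gamma(\mathbf t)$, where $z=y\ominus\gamma(\mathbf t)$.
We prove that $z=0$.
First observe that
\begin{equation}
\label{eq-no-ray}
 \gamma_i(h)\nleq z\qquad(h>0),
\end{equation}
since otherwise $\gamma_i(h+t_i)\leq z\oplus\gamma(\mathbf t)=y$.

Fix $i$, and let $m$ be $\mu(z,g_i)$ or $\mu(g_i,z)$.
Then $m\leq z$ and $m\in I_i$.
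For $0<h\leq\varepsilon$, the elements $m\ominus\gamma_i(h)$ and
$\gamma_i(h)\ominus m$ belong to $I_i\cap W$.
They are orthogonal to each other by \eqref{eq-perp}, and to the $n-1$ nonzero
elements $g_j$ with $j\neq i$ by Lemma~\ref{lem-sum}.
The second of them is nonzero by \eqref{eq-no-ray}, so the first vanishes by
\eqref{eq-rank}.
Thus $m\leq\gamma_i(h)$ for all small $h>0$, and $m=0$.

We have shown that $\mu(z,g_i)=\mu(g_i,z)=0$ for every $i$.
By \eqref{eq-split}, the elements $z,g_1,\ldots,g_n$ of $W$ are pairwise
orthogonal.
A second application of \eqref{eq-rank} gives $z=0$.
Hence $y=\gamma(\mathbf t)$, and $V\subseteq J$.

\textbf{Step 4.} We show that $J$ is an ideal and identify it.

Let $x\leq\gamma(\mathbf t)$, and put $x_s=x\ominus\gamma(s\mathbf t)$ for
$0\leq s\leq1$.
This is a continuous decreasing path from $x$ to $0$.
The continuous map $(s,s')\mapsto x_s\ominus x_{s'}$ vanishes on the diagonal.
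For large $N$, all the elements $d_j=x_{j/N}\ominus x_{(j+1)/N}$ therefore lie
in $V$.
By \eqref{eq-div}, $x_{j/N}=d_j\oplus x_{(j+1)/N}$, so
$x=d_0\oplus\cdots\oplus d_{N-1}\in J$.
Thus $J$ is an ideal, and it is open by Lemma~\ref{lem-top}\ref{top-b}.

It follows that $I_i\subseteq J$.
The decomposition in Lemma~\ref{lem-sum} is unique, so $I_i=\gamma_i(\Rp)$ and
$J\cong I_1\times\cdots\times I_n$ algebraically.
If $\gamma_i$ is injective, it is an isomorphism of ordered monoids from $\Rp$
onto $I_i$.

Otherwise $\gamma_i(s)=\gamma_i(s+h)$ for some $s\geq0$ and $h>0$.
Any such equality makes $\gamma_i$ constant on $[s,\infty)$, by additivity and
monotonicity.
Let $T>0$ be least such that $\gamma_i$ is constant on $[T,\infty)$.
Then $t\mapsto\gamma_i(Tt)$ is an isomorphism of ordered monoids from the hoop
$[0,1]$ onto $I_i$.

We obtain a continuous bijective homomorphism
$\Rp^a\times[0,1]^b\longrightarrow J$, with $a+b=n$.
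For each $\delta>0$, the set $\{y:\gamma_i(\delta)\nleq y\text{ for all }i\}$
is a neighbourhood of $0$, and any $\gamma(\mathbf t)$ in it has all
$t_i<\delta$.
So the inverse is continuous at $0$, hence everywhere by
Lemma~\ref{lem-top}\ref{top-b}.
\end{proof}

\section{From Lie quotients to the structure theorem}
\label{sec-structure}

We first classify the compact algebras.
We then show that an arbitrary locally compact algebra splits, near $0$, into
a compact part and the open ideal supplied by Theorem~\ref{thm-Lie}.

\subsection{Compact pseudo-hoops}

\begin{thm}[Compact pseudo-hoops]
\label{thm-compact}
Every compact pseudo-hoop is isomorphic to $K(P,L)$ for a labelled poset
$(P,L)$, which is unique up to isomorphism.
In particular, every compact pseudo-hoop is commutative.
\end{thm}

\begin{proof}
Let $A$ be a compact pseudo-hoop.

\textbf{Step 1.} We define the poset.

Let $P$ consist of the open idempotents $p$ for which there is a least
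idempotent $p^+$ strictly above $p$.
Give $P$ the order of $A$.
By Proposition~\ref{prop-open} and compactness, only finitely many idempotents
lie above an open one.
In particular, $\up p$ is finite in $P$.
We claim that
\begin{equation}
\label{eq-separate}
 \text{for every }z\neq0\text{ there is }p\in P
 \text{ with }z\nleq p\text{ and }z\leq p^+.
\end{equation}
Indeed, the open set $\{x:z\nleq x\}$ contains $0$, so it contains an open
idempotent.
By finiteness it contains a maximal open idempotent $p$.
Every idempotent strictly above $p$ is open, and hence lies above $z$.
Therefore $p\in P$, with $p^+=p\oplus z^\infty$.

\textbf{Step 2.} We determine the labels.

Fix $p\in P$.
In this step we compute in $A_p$, writing $0$ for its zero $p$ and $u$ for
$p^+$.
For every nonzero $w\in A_p$ we have $w^\infty\geq u$.
We first prove that
\begin{equation}
\label{eq-compare}
 x\leq u\quad\text{or}\quad x\geq u\qquad(x\in A_p).
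\end{equation}
Suppose that $w=x\ominus u$ is nonzero.
Since $w\ominus u=w$, Lemma~\ref{lem-absorb}\ref{absorb-a} gives
$\mu(u,kw)\leq w$ for all $k$.
The left side converges to $\mu(u,w^\infty)=u$.
Hence $u\leq w\leq x$, which proves \eqref{eq-compare}.

Let $L_p=\{x\in A_p:x\leq u\}$.
This is a compact pseudo-hoop whose only idempotents are $0$ and $u$.
By Theorem~\ref{thm-Lie} it has an open ideal $\Rp^a\times[0,1]^b$.
This ideal is closed by Lemma~\ref{lem-top}\ref{top-b}, so $a=0$.
If $b\geq1$, the ideal contains a nonzero idempotent, which must be $u$.
It is then all of $L_p$, and counting idempotents gives $L_p\cong[0,1]$.

If $b=0$, then $L_p$ is discrete by \eqref{eq-proto}, hence finite.
Every nonzero $y\in L_p$ then has a multiple equal to $u$.
By \eqref{eq-curry}, $x\ominus y=x$ forces $x=x\ominus u=0$ for such $y$.
Lemma~\ref{lem-absorb}\ref{absorb-c} now shows that $L_p$ is a chain.
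Let $c$ be its least nonzero element.
Each $x\neq0$ equals $(x\ominus c)\oplus c$ with $x\ominus c<x$, so every
element is a multiple of $c$.
These multiples increase strictly until they reach $u$.
Thus $L_p\cong\Luk_n$ for some $n$.

\textbf{Step 3.} We embed $A$ into the product of the chains $L_p$.

We return to the notation of $A$.
By \eqref{eq-compare}, the formula
\[
 \pi_p(x)=\min\{x\oplus p,\ p^+\}
\]
defines a map $A\longrightarrow L_p$ that preserves $0$, sums and joins.
It is continuous on each of the closed sets $\{x:x\oplus p\leq p^+\}$ and
$\{x:x\oplus p\geq p^+\}$, hence on $A$.
Moreover, $\pi_p(x)$ is the bottom of $L_p$ exactly when $x\leq p$.
If $q<p$ in $P$, then $q^+\leq p$, so \eqref{eq-compare} gives
\begin{equation}
\label{eq-admissible}
 x\nleq p\implies\pi_q(x)=q^+\qquad(q<p).
\end{equation}

Suppose that $L_p\cong[0,1]$ and $q<p$.
As $\ell\in L_p\setminus\{p\}$ tends to $p$, the element $\ell\ominus p$ tends
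to $0$ and is never below $p$.
By \eqref{eq-admissible}, this contradicts the continuity of $\pi_q$.
Hence $(P,L)$ is a labelled poset, and $\pi=(\pi_p)_{p\in P}$ is a continuous
monotone monoid homomorphism from $A$ into $K(P,L)$.

Now suppose that $x\nleq y$, and choose $p$ for $z=x\ominus y$ as in
\eqref{eq-separate}.
From $z\nleq p$ and $z\leq p^+$ we get
\[
 x\oplus p\nleq y\oplus p,\qquad x\oplus p\leq p^+\oplus y\oplus p.
\]
These relations exclude $y\oplus p\geq p^+$.
So $y\oplus p\leq p^+$ by \eqref{eq-compare}, and then $x\oplus p\leq p^+$ as
well.
Therefore $\pi_p(x)\nleq\pi_p(y)$, and $\pi$ is an order embedding.

\textbf{Step 4.} We prove that $\pi$ is onto and that $(P,L)$ is unique.

Let $\xi\in K(P,L)$.
Regard $\xi(p)$ as an element of $A$ between $p$ and $p^+$, and put
$x_p=\xi(p)\ominus p$.
Then $\pi_p(x_p)=\xi(p)$.
We check that $\pi_q(x_p)\leq\xi(q)$ for $q\neq p$.
If $q<p$, then either $x_p=0$ or $\xi(q)$ is the top of $L_q$.
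If $q\nleq p$, then $q\oplus p$ is an idempotent strictly above $p$.
Thus $\xi(p)\leq p^+\leq q\oplus p$, and $x_p\leq q$.

Consequently, for every finite $F\subseteq P$, the image of
$\bigvee_{p\in F}x_p$ agrees with $\xi$ on $F$.
So $\pi$ has dense image.
By compactness, $\pi$ is a homeomorphism onto $K(P,L)$.
Being an isomorphism of ordered monoids, it is an isomorphism of pseudo-hoops.

For uniqueness, apply the construction to a given $K(P,L)$.
Its idempotents are the indicator functions of the down-sets of $P$, and the
open ones correspond to the cofinite down-sets.
A cofinite down-set has a least down-set strictly above it exactly when it has
the form $P\setminus\up p$.
The interval assigned to this idempotent in Step~2 is $L_p$.
Thus the construction recovers $(P,L)$.
\end{proof}

\subsection{The structure theorem}

\begin{thm}[Structure theorem]
\label{thm-structure}
Every locally compact pseudo-hoop has an open and closed subalgebra isomorphic
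to $\Rp^n\times K(P,L)$, for some integer $n\geq0$ and some labelled poset
$(P,L)$.
\end{thm}

\begin{proof}
Let $A$ be a locally compact pseudo-hoop.

\textbf{Step 1.} We find the compact factor.

Choose a compact neighbourhood $U$ of $0$, and an open neighbourhood $W$ of
$0$ such that $W\oplus W$, $W\ominus W$ and $W\ominus'W$ are contained in $U$.
By Lemma~\ref{lem-top}\ref{top-c} and Proposition~\ref{prop-open}, there is an
open idempotent $e$ with $U\cap\dn e\subseteq W$.
Put
\[
 K=U\cap\dn e=W\cap\dn e.
\]
The first description shows that $K$ is compact.
If $x,y\in K$, then their sum and differences lie in $U$ by the choice of $W$,
and in $\dn e$ because $\dn e$ is an ideal.
Hence $K$ is a compact subalgebra.

\textbf{Step 2.} We lift the open ideal of the quotient $A_e$.

By Proposition~\ref{prop-open} and Theorem~\ref{thm-Lie}, $A_e$ has an open
ideal $J_e\cong\Rp^a\times[0,1]^b$.
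Put $J=s_e(J_e)$.
By Lemma~\ref{lem-idem}\ref{idem-c}, $J$ is a submonoid of $A$, and
$s_e\colon J_e\longrightarrow J$ is a homeomorphism and an isomorphism of
ordered monoids, with inverse $h_e$.

Every $w\in J$ can therefore be written as $w=kw_k$ for each $k\geq1$, where
$w_k\in J$ and $w_k\to0$.
Also $w_k\ominus e=w_k$.
If $z\leq w$ and $z\leq e$, Lemma~\ref{lem-absorb}\ref{absorb-a} gives
$z\leq w_k$ for every $k$.
Thus
\begin{equation}
\label{eq-disjoint}
 w\in J,\quad z\leq w,\quad z\leq e\quad\implies\quad z=0.
\end{equation}
Let $x\leq w\in J$.
By \eqref{eq-disjoint}, $\mu(x,e)=0$, so $x=x\ominus e=s_eh_e(x)$.
Since $h_e(x)\leq h_e(w)$ and $J_e$ is an ideal, we conclude that $x\in J$.
Hence $J$ is an ideal of $A$, and $J\cap\dn e=\{0\}$.

\textbf{Step 3.} We combine the two factors.

By Lemma~\ref{lem-sum}, the map
\[
 \Phi\colon J\times K\longrightarrow A,\qquad \Phi(w,v)=w\oplus v,
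\]
is a continuous injective homomorphism.
If $x$ is sufficiently close to $0$, then $h_e(x)\in J_e$ and $\mu(x,e)\in W$.
In that case $x\ominus e=s_eh_e(x)\in J$ and $\mu(x,e)\in K$, and
\eqref{eq-split} reads
\[
 x=\Phi\bigl(x\ominus e,\mu(x,e)\bigr).
\]
So the image $O$ of $\Phi$ is a neighbourhood of $0$, and $\Phi^{-1}$ is
continuous at $0$.
By Lemma~\ref{lem-top}\ref{top-b}, $O$ is open and closed and $\Phi$ is a
homeomorphism onto $O$.
Thus $O\cong\Rp^a\times([0,1]^b\times K)$.
Theorem~\ref{thm-compact}, applied to $[0,1]^b\times K$, completes the proof.
\end{proof}

\begin{rem}
Suppose that $A$ also has a continuous binary meet.
If $W$ is chosen so that $W\wedge W\subseteq U$, then $K$ is closed under
meets, and so is $O$.
The theorem therefore respects the lattice structure of topological Heyting
algebras, BL-algebras and divisible integral residuated lattices.
\end{rem}

\begin{cor}[Connected algebras]
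\label{cor-connected}
The connected component $C$ of $0$ in a locally compact pseudo-hoop is an
ideal isomorphic to $\Rp^n\times[0,1]^I$ for some set $I$.
In particular, a connected locally compact pseudo-hoop with a greatest element
is an MV-algebra $[0,1]^I$.
\end{cor}

\begin{proof}
The set $C\oplus C$ is connected, so $C$ is a submonoid.
If $x\leq c\in C$, the map $y\mapsto\mu(x,y)$ sends $C$ to a connected set
containing $0$ and $x$.
Thus $C$ is an ideal.
It is contained in the subalgebra of Theorem~\ref{thm-structure}.
The component of $0$ in $K(P,L)$ consists of the functions that vanish outside
$I=\{p:L_p=[0,1]\}$.
As the points of $I$ are minimal, these functions form a copy of $[0,1]^I$.
\end{proof}

This extends the Menu--Pavelka characterization of \L ukasiewicz logic
\cite{MP} to all dimensions.
It assumes neither commutativity nor a total order.

\begin{cor}[Hilbert's fifth problem for pseudo-hoops]
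\label{cor-fifth}
For a locally compact pseudo-hoop $A$, the following are equivalent:
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
\item\label{fifth-i} $A$ has no small idempotents;
\item\label{fifth-ii} some neighbourhood of $0$ contains no nonzero
subalgebra;
\item\label{fifth-iii} $A$ has an open ideal isomorphic to
$\Rp^a\times[0,1]^b$ with $a,b$ finite;
\item\label{fifth-iv} some open neighbourhood of $0$ is a topological
manifold, possibly with boundary.
\end{enumerate}
Moreover, the points of any locally compact pseudo-hoop are separated by
continuous homomorphisms onto algebras satisfying these conditions.
\end{cor}

\begin{proof}
Theorem~\ref{thm-Lie} shows that \ref{fifth-i} implies \ref{fifth-iii}.
Clearly \ref{fifth-iii} implies \ref{fifth-ii} and \ref{fifth-iv}.
Since $\{0,e\}$ is a subalgebra for each idempotent $e$, condition
\ref{fifth-ii} implies \ref{fifth-i}.
Under \ref{fifth-iv}, the ideal $C\cong\Rp^n\times[0,1]^I$ is a neighbourhood
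of $0$, hence is open.
If $I$ were infinite, every neighbourhood of $0$ would contain cubes of all
finite dimensions, contrary to invariance of domain.
This gives \ref{fifth-iii}.

For the last assertion, take open idempotents $e$ tending to $0$.
The quotients $A_e$ satisfy \ref{fifth-i}, and $h_e(x)$ tends to $x$ for every
$x$.
\end{proof}

\begin{cor}
\label{cor-varieties}
The following hold for the subalgebra $\Rp^n\times K(P,L)$ of
Theorem~\ref{thm-structure}.
\begin{enumerate}[label=(\alph*),ref=(\alph*)]
\item\label{var-a}
For a Heyting algebra, $n=0$ and every label is $\Luk_1$.
Every locally compact Heyting algebra is totally disconnected.
\item\label{var-b}
For a BL-algebra, every $\up p$ is a chain.
\item\label{var-c}
For an MV-algebra, $P$ is an antichain.
\item\label{var-d}
For the positive cone of an $\ell$-group, $P$ is empty.
Every locally compact $\ell$-group, abelian or not, has an open convex
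$\ell$-subgroup isomorphic to $\mathbb R^n$.
\end{enumerate}
\end{cor}

\begin{proof}
For $p\in P$, let $f_p\in K(P,L)$ be the indicator function of $\{q:q\leq p\}$.

\ref{var-a}
All elements are idempotent, which determines $n$ and the labels, and gives
$C=\{0\}$.
If $y$ ranges over the component of $x$, then $\alpha$ and $\beta$ in
\eqref{eq-proto} range over connected sets containing $0$.
They therefore vanish, and $y=x$.

\ref{var-b}
Prelinearity says that $x\ominus y$ and $y\ominus x$ have no nonzero common
lower bound.
If $p$ and $p'$ are incomparable, then $f_p\perp f_{p'}$ by \eqref{eq-model}.
So no $q$ lies below both $p$ and $p'$.

\ref{var-c}
In an MV-algebra, $\mu(x,y)=x\wedge y$.
If $q<p$, then $f_p\ominus f_q=f_p$, so $\mu(f_p,f_q)=0$.
This contradicts $0\neq f_q\leq f_p$.

\ref{var-d}
The cone is closed in the group and has no nonzero idempotent.
So $P$ is empty, and the cone has an open ideal $J\cong\Rp^n$.
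Then $J-J$ is a convex $\ell$-subgroup algebraically isomorphic to
$\mathbb R^n$.
The continuous decomposition $g=(g\vee0)-((-g)\vee0)$ shows that it is open
and carries the Euclidean topology.
\end{proof}

\section{The classification of locally compact MV-algebras}
\label{sec-MV}

In an MV-algebra, every idempotent $e$ gives a direct decomposition
\begin{equation}
\label{eq-MV-split}
 A\cong[0,e]\times[0,\neg e],\qquad x\longmapsto(x\wedge e,\ x\wedge\neg e);
\end{equation}
see \cite[Section~6.4]{CDM}.
The inverse map is the join, so this is also a topological decomposition.
We use it to turn the structure theorem into a global classification.
Two kinds of factor occur besides cubes.

A topological MV-algebra is called \emph{Euclidean of dimension $n$} if it has
an open ideal isomorphic to $\Rp^n$.
Dimension $0$ means that the algebra is discrete.
These algebras are determined by purely algebraic data.

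\begin{prop}
\label{prop-Euclid}
Let $M$ be an MV-algebra, and let $J$ be an ideal algebraically identified
with $\Rp^n$.
There is a unique MV-algebra topology on $M$ for which $J$ is open and has its
usual topology.
With this topology, $M$ is the unit interval of a locally compact abelian
$\ell$-group with an open $\ell$-ideal $\mathbb R^n$.
\end{prop}

\begin{proof}
Write $M=\Gamma(G,u)$ by Mundici's theorem.
For $x,y\in J$,
\[
 (x+y-u)\vee0=x\ominus\bigl((x\oplus y)\ominus y\bigr)=0,
\]
where the last equality is computed in $\Rp^n$.
Thus $x\oplus y=x+y$ on $J$, and $H=J-J$ is an $\ell$-ideal of $G$ isomorphic
to $\mathbb R^n$, with positive cone $J$.

Give $G$ the group topology in which $H$ is open and Euclidean.
It has a base of solid neighbourhoods of $0$.
The inequality $|(x\vee0)-(y\vee0)|\leq|x-y|$ therefore makes the lattice
operations continuous.
The interval $[0,u]$ is closed in $G$ and meets $H$ in $J$.
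Uniqueness follows from Lemma~\ref{lem-top}\ref{top-b}, applied to the
identity map.
\end{proof}

The second construction is familiar from adele rings and from Kaplansky's
theory of locally compact rings \cite{Kaplansky}.
Let $(D_j)_{j\in S}$ be discrete MV-algebras, each with a specified
MV-subalgebra $\Luk_{n_j}$.
Their \emph{restricted product} is
\[
 {\prod_{j\in S}}'(D_j,\Luk_{n_j})
 =\bigcup_{F\subseteq S\text{ finite}}
 \Bigl(\prod_{j\in F}D_j\times\prod_{j\notin F}\Luk_{n_j}\Bigr).
\]
Each member of this directed union is declared open and carries its product
topology.
The result is a locally compact MV-algebra.

\begin{thm}[Locally compact MV-algebras]
\label{thm-MV}
A topological MV-algebra $A$ is locally compact if and only if
\begin{equation}
\label{eq-classification}
 A\cong[0,1]^I\times M\times{\prod_{j\in S}}'(D_j,\Luk_{n_j})
\end{equation}
for some sets $I$ and $S$, a Euclidean MV-algebra $M$, and discrete
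MV-algebras $D_j\supseteq\Luk_{n_j}$.
The cardinality of $I$ and the dimension of $M$ are invariants of $A$.
The family of pairs $(D_j,\Luk_{n_j})$ is unique up to isomorphism, reindexing,
and the omission of finitely many members.
\end{thm}

\begin{proof}
The right side of \eqref{eq-classification} is locally compact by
Proposition~\ref{prop-Euclid}.
Conversely, let $A$ be locally compact.

\textbf{Step 1.} We split off the Euclidean factor.

By Theorem~\ref{thm-structure} and Corollary~\ref{cor-varieties}\ref{var-c},
$A$ has an open and closed subhoop
\[
 O=J\oplus K\cong\Rp^n\times\prod_{p\in P}L_p,
\]
where $J$ and $K$ correspond to the two factors.
Let $e$ be the greatest element of $K$, and put $M=[0,\neg e]$.
Meets are given by the term $\mu$, so $O\cap M=J$ and $O\cap[0,e]=K$.
Thus $J$ is open, closed and connected in $M$.
It is the component of $0$ in $M$, hence an ideal, and $M$ is Euclidean.
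By \eqref{eq-MV-split}, it remains to describe $[0,e]$.

\textbf{Step 2.} We decompose $[0,e]$.

Identify $L_p$ with the corresponding coordinate axis of $K$.
Let $e_p$ be its greatest element, and put $D_p=[0,e_p]\subseteq A$.
Then $L_p=O\cap D_p$ is an open MV-subalgebra of $D_p$.
If $L_p$ is finite, then $D_p$ is discrete by \eqref{eq-proto}.
If $L_p=[0,1]$, then $e_p$ lies in the component of $0$.
This component is an ideal contained in $O$, so $D_p=L_p$.

For finite $F\subseteq P$, put
\[
 e_F=\bigvee_{p\in F}e_p,\qquad O_F=\{x\leq e:x\ominus e_F\in K\}.
\]
Each $O_F$ is open in $[0,e]$.
Since $e_F\to e$ as $F$ increases, we have $x\ominus e_F\to0$ for every
$x\leq e$.
So the sets $O_F$ cover $[0,e]$.
Repeated use of \eqref{eq-MV-split} shows that the homomorphism
$x\mapsto(x\wedge e_p)_{p\in P}$ restricts to isomorphisms
\[
 O_F\cong\prod_{p\in F}D_p\times\prod_{p\notin F}L_p.
\]
With $I=\{p:L_p=[0,1]\}$ and $S=P\setminus I$, this gives
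\eqref{eq-classification}.

\textbf{Step 3.} We prove the uniqueness statements.

The component of $0$ is $[0,1]^I\times\Rp^n$.
Its minimal nonzero ideals consist of $|I|$ copies of $[0,1]$ and $n$ copies
of $\Rp$, so both numbers are invariants.

Each decomposition \eqref{eq-classification} gives an open subhoop $J\oplus K$
as above.
Consider a second one, with data $J'$, $K'$, $L'_q$ and $e'_q$.
By a \emph{tail} of $K$ we mean the subproduct obtained by omitting finitely
many coordinates.
Every neighbourhood of $0$ contains a tail of $K$.
Since $\Rp^n$ has no nonzero compact subalgebra, $K'$ contains a tail of $K$.
Symmetrically, $K$ contains a tail $T'$ of $K'$, and we may take for $T'$ one
that omits no more than finitely many axes $L'_q$.

We claim that $e_p$ is one of the $e'_q$, with $L_p=L'_q$, for all but
finitely many $p$.
For all but finitely many $p$ we have $L_p\subseteq K'$, and $e_p$ is close to
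$0$.
The coordinates of the idempotent $e_p$ in $K'$ are $0$ or $1$, so it follows
that $e_p\in T'$.
Choose $q$ with $e'_q\leq e_p$.
Then $e'_q\in T'\subseteq K$, and minimality of $e_p$ among the nonzero
idempotents of $K$ gives $e'_q=e_p$.
Hence
\[
 L'_q\subseteq K\cap[0,e_p]=L_p\subseteq K'\cap[0,e_p]=L'_q,
\]
which proves the claim.
The pairs $([0,e_p],L_p)$ and $([0,e'_q],L'_q)$ then coincide.
By symmetry, the two families agree apart from finitely many members.
\end{proof}

We now return to the setting of \cite{MSZ}.
There, a topological MV-algebra is \emph{locally convex} precisely when $0$ has
a base of downward-closed neighbourhoods; this criterion is due to Weber
\cite{Weber}.

\begin{cor}
\label{cor-MV}
Let $A$ be decomposed as in \eqref{eq-classification}.
\begin{enumerate}[label=(\alph*),ref=(\alph*)]
\item\label{MV-a}
$A$ is locally convex if and only if $D_j=\Luk_{n_j}$ for all but finitely
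many $j$.
\item\label{MV-b}
$A$ is the unit interval of a locally compact abelian $\ell$-group with a
strong unit if and only if $I$ and $S$ are finite.
\end{enumerate}
\end{cor}

\begin{proof}
\ref{MV-a}
A downward-closed neighbourhood of $0$ inside $O$ contains $e_j$, and hence
$D_j$, for all but finitely many $j$.
For these $j$ we have $D_j=O\cap D_j=\Luk_{n_j}$.
Conversely, under the stated condition $A$ is a product of chains, a Euclidean
algebra and finitely many discrete algebras.
All these factors are locally convex.

\ref{MV-b}
If $I$ and $S$ are finite, apply Proposition~\ref{prop-Euclid} to $M$ and to
each $D_j$, and use $[0,1]=\Gamma(\mathbb R,1)$.
Conversely, let $A=\Gamma(G,u)$ with $G$ locally compact.
By Corollary~\ref{cor-varieties}\ref{var-d}, $G$ has an open $\ell$-ideal
$\mathbb R^n$.
Its vector $(1,\ldots,1)$ lies below $ku$ for some $k$, so
$(1/k,\ldots,1/k)\leq u$.
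Hence $x\oplus x=x+x$ for all $x\in A$ near $0$, and $A$ has no small
idempotents.
If $I$ or $S$ were infinite, the idempotents $e_p$ would accumulate at $0$.
\end{proof}

Thus the groups that represent locally compact MV-algebras in \cite{MSZ} can
be locally compact only in the manifold case.

\begin{exmp}[A locally compact algebra that is not locally convex]
Take $S=\mathbb N$, and let every $D_j$ be the four-element Boolean algebra
with its subalgebra $\Luk_1$.
The restricted product $R$ consists of the subsets of $\mathbb N\times\{0,1\}$
that split only finitely many of the pairs $\{j\}\times\{0,1\}$.
By Corollary~\ref{cor-MV}\ref{MV-a}, it is not locally convex.
The algebra of finite and cofinite sets in \cite[Example~3.7]{MSZ} embeds
densely into $R\times\Luk_1$, with the last coordinate recording whether a set
is cofinite.
Theorem~\ref{thm-MV} shows that restricted products of this kind account for
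every failure of local convexity in the locally compact case.
\end{exmp}

\section{The role of the hypotheses}
\label{sec-hypotheses}

The structure theorem uses divisibility, continuity of the differences, and
local compactness.
The following examples remove these hypotheses one at a time.

\begin{exmp}[Divisibility]
\label{exmp-div}
Give the set
\[
 H=\bigl\{f\colon[0,1]\longrightarrow[0,1]:
 f(s)\leq2^{|s-t|}f(t)\text{ for all }s,t\bigr\}
\]
the uniform topology.
It is closed and equicontinuous, hence compact.
It is convex, hence connected.
It is stable under pointwise minima, maxima and truncated sums.
The formula
\[
 (f\ominus g)(s)=\max_{t\in[0,1]}\,2^{-|s-t|}\max\{f(t)-g(t),0\}
\]
gives the least member of $H$ above $f-g$.
So \eqref{eq-res} holds, and all the operations are continuous.

The only idempotents of $H$ are the constants $0$ and $1$.
However, $H$ contains every function $\frac12+\varphi$ for which $\varphi$ has
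sufficiently small Lipschitz norm.
Multiplying by small positive scalars, we find cubes of all dimensions in
every neighbourhood of $0$.
Thus Theorem~\ref{thm-Lie} fails for commutative integral residuated lattices
that do not satisfy \eqref{eq-div}.
\end{exmp}

\begin{exmp}[Continuity of the difference]
The interval $[0,1]$ with $x\oplus y=\max\{x,y\}$ is a hoop.
It is compact and connected, and its addition is continuous.
Every element is idempotent, so the conclusion of
Corollary~\ref{cor-connected} fails.
Here $x\ominus y$ is discontinuous at $(x,x)$ for each $x>0$.
\end{exmp}

\begin{exmp}[Local compactness]
Let $D$ be a countable discrete pseudo-hoop.
Consider the measurable maps $[0,1]\longrightarrow D$, identified when they
agree almost everywhere.
The measure of the set on which two maps differ is a complete separable metric,
and the pointwise operations are continuous.
Replacing one map by another on $[0,t]$ gives a path between them.
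We obtain a connected Polish pseudo-hoop satisfying the same identities as $D$.
If $D$ is the positive cone of a countable nonabelian $\ell$-group, then no
neighbourhood of $0$ is commutative.
\end{exmp}

\section{Summary}
\label{sec-summary}

Every locally compact pseudo-hoop contains an open subalgebra
$\Rp^n\times K(P,L)$ (Theorem~\ref{thm-structure}).
Near $0$, such an algebra is therefore assembled from the chains $\Rp$,
$[0,1]$ and $\Luk_m$ alone.
Table~\ref{tab-local} lists the forms taken by this local model
(Corollary~\ref{cor-varieties}).

\begin{table}[!htb]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}ll@{}}
\hline
Locally compact algebra & Open subalgebra\\
\hline
Pseudo-hoop & $\Rp^n\times K(P,L)$\\
BL-algebra & $\Rp^n\times K(P,L)$, with every $\up p$ a finite chain\\
MV-algebra & $\Rp^n\times[0,1]^I\times\prod_j\Luk_{n_j}$\\
Heyting algebra & $K(P,L)$, with every label equal to $\Luk_1$\\
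Positive cone of an $\ell$-group & $\Rp^n$\\
\hline
\end{tabular}
\caption{The local models.}
\label{tab-local}
\end{table}

In the three cases of Table~\ref{tab-global}, the local model determines a
description of the whole algebra.
Outside these cases we do not describe how the open subalgebra sits inside the
algebra.
Example~\ref{exmp-div} shows that a structure theory for residuated lattices
without divisibility would need further building blocks.

\begin{table}[!htb]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lll@{}}
\hline
Class & Complete list & Reference\\
\hline
Compact pseudo-hoops & $K(P,L)$ & Theorem~\ref{thm-compact}\\
Connected locally compact pseudo-hoops & $\Rp^n\times[0,1]^I$ &
Corollary~\ref{cor-connected}\\
Locally compact MV-algebras &
$[0,1]^I\times M\times\prod'_j(D_j,\Luk_{n_j})$ & Theorem~\ref{thm-MV}\\
\hline
\end{tabular}
\caption{The global classifications.}
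\label{tab-global}
\end{table}

\end{document}
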